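\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\TP}{\mathcal{T}^2}
\newcommand{\la}{\lambda}
\newcommand{\inn}[2]{\langle #1\,\vert\,#2\rangle}
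\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title{The $2$-Toda lattice on a simple Lie algebra:\\ algebraic integrability on every leaf,\\ quantization and spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ben Abdeljelil proved that the $2$-Toda lattice on a simple Lie algebra is Liouville integrable, by means of an explicit family of polynomials. We show that every level set of this family is Lagrangian on every symplectic leaf, and that all its flows are linear on commutative algebraic groups. We determine all polynomial constants of motion. We then quantize the family to a maximal commutative subalgebra, over which the algebra of observables is free. For every finite-dimensional irreducible representation we find the joint spectrum of the resulting matrix differential operators. It is a set of opers with three singular points, and the dimension of every joint eigenspace is the order of the Weyl group.
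\end{abstract}

\tableofcontents

\section{Introduction}

Let $\g=\bigoplus_k\g_k$ be a complex simple Lie algebra of rank $\ell$, graded by the height of the roots, and let $e=e_1+\dots+e_\ell$ be the sum of the simple root vectors. The \emph{$2$-Toda lattice} on $\g$ consists of the two flows
\begin{equation}\label{toda}
\frac{\partial(L,M)}{\partial t}=[(L_+,L_+),(L,M)],\qquad
\frac{\partial(L,M)}{\partial s}=[(M_-,M_-),(L,M)]
\end{equation}
on the affine space $\TP:=(e+\g_{\le0})\times\g_{\ge-1}$. Here $x_+$ and $x_-$ are the components of $x$ in $\g_{\ge0}$ and $\g_{<0}$. For $\mathfrak{sl}_n$, the matrices $L$ and $M$ are Hessenberg matrices of opposite shapes, and (\ref{toda}) is a finite version of the lattice of Ueno and Takasaki \cite{UT}.

In this generality the system is due to Ben Abdeljelil \cite{BA}, who showed that it is Hamiltonian for a linear Poisson $\RR$-bracket. Let $P_1,\dots,P_\ell$ be homogeneous generators of the invariant polynomials on $\g$, of degrees $d_1\le\dots\le d_\ell$. Let $\FF=(F_{j,i})$ be defined by
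\begin{equation}\label{family}
P_i(\la L-M)=\sum_{j=0}^{d_i}(-1)^{d_i-j}\la^jF_{j,i}(L,M).
\end{equation}
Put $r:=\sum d_i=\frac12(\dim\g+\ell)$. Then $\dim\TP=2r+\ell$, and $\FF$ defines a map $\bF:\TP\to\CC^{r+\ell}$. The main theorem of \cite{BA} states that $\FF$ is Liouville integrable: it is involutive, and at a general point it is independent and the bracket has rank $2r$.

That theorem concerns a general point of the classical phase space. Our purpose is to treat all the leaves and all the level sets, and then the quantum system. We denote by $G$ the adjoint group of $\g$.

\begin{main}\label{A}
Let $\Sigma$ be any symplectic leaf of $\TP$.
\begin{enumerate}
\item[(1)] Every non-empty fibre of $\bF_{|\Sigma}$ is isotropic and of pure dimension $\frac12\dim\Sigma$. In particular, $\FF$ is Liouville integrable on $\Sigma$.
\item[(2)] $\CC[\TP]$ is a free $\CC[\FF]$-module, and $\bF$ is flat and surjective.
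\item[(3)] Every component of a general fibre of $\bF_{|\Sigma}$ is a Zariski open subset of a commutative algebraic group, on which the flows of $\FF$ are linear. For general $\Sigma$, this group is an extension of an abelian variety of dimension $r-2\ell$ by $(\CC^*)^{2\ell}$.
\item[(4)] The polynomials conserved by the two flows (\ref{toda}) are exactly the restrictions of the elements of $\CC[\g\times\g]^G$. The algebra $\CC[\FF]$ is a maximal Poisson commutative subalgebra of $\CC[\TP]$.
\end{enumerate}
\end{main}

As a Poisson manifold, $\TP$ is the dual of the Lie algebra $\fk:=\g\oplus\fs$, where $\fs:=\g_{\ge0}/\g_{\ge2}$. The algebra of quantum observables is therefore $U(\fk)$, and its quotients play the role of the leaves.

\begin{main}\label{B}
The functions $F_{j,i}$ are the symbols, for the Kazhdan filtration, of pairwise commuting elements $\widehat F_{j,i}\in U(\fk)$. Let $\QQ$ be the polynomial algebra that they generate.
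\begin{enumerate}
\item[(1)] $U(\fk)$ is free as a left and as a right $\QQ$-module.
\item[(2)] The commutant of the two Hamiltonians $\widehat F_{2,1}$, $\widehat F_{0,1}$ is isomorphic to $(U(\g)\otimes U(\g))^G$, and $\QQ$ is a maximal commutative subalgebra of $U(\fk)$.
\item[(3)] Let $\mathcal J$ be any proper two-sided ideal, and let $\delta$ be the Gelfand--Kirillov dimension of $U(\fk)/\mathcal J$. At least $\delta/2$ of the $\widehat F_{j,i}$ are algebraically independent modulo $\mathcal J$. For every character $\chi$ of $\QQ$, the module $U(\fk)/(\mathcal J+U(\fk)\ker\chi)$ has Gelfand--Kirillov dimension at most $\delta/2$.
\end{enumerate}
\end{main}

Let $V_\nu$ be the finite-dimensional irreducible $\g$-module of highest weight $\nu$. The algebra $U(\fk)$ acts by differential operators on the functions from $\h:=\g_0$ to $V_\nu$. Up to normalization and an additive constant, the two Hamiltonians become the commuting matrix Schr\"odinger operators
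\begin{equation}\label{schr}
\frac12\sum_{a=1}^\ell(\partial_{h_a}+h_a)^2+\sum_{i=1}^\ell(\exp\alpha_i+e_i),
\qquad
\frac12\sum_{a=1}^\ell\partial_{h_a}^2+\sum_{i=1}^\ell(1-f_i)\exp\alpha_i .
\end{equation}
Here $(h_a)$ is an orthonormal basis of $\h$, the $\alpha_i$ are the simple roots, and $(f_i)$ is the basis of $\g_{-1}$ dual to $(e_i)$. A character $\chi$ of $\QQ$ is encoded by an oper $\nabla_\chi$ for the Langlands dual Lie algebra, with regular singularities at $0,1,\infty$; see (\ref{oper}). We denote by $W$ the Weyl group and by $\rho$ the half-sum of the positive roots.

\begin{main}\label{C}
Let $\chi$ be any character of $\QQ$. The space of holomorphic maps $\Psi:\h\to V_\nu$ such that $q\Psi=\chi(q)\Psi$ for all $q\in\QQ$ has dimension $|W|$ if, at the point $1$, the oper $\nabla_\chi$ has residue $-\nu-\rho$ and trivial monodromy. Otherwise this space is zero.
\end{main}

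The proofs go through the following steps.
\begin{itemize}
\item Along a deformation of $(L,M)$ which preserves $\FF$, the Kirillov--Kostant form of $\la L-M$ is an affine function of $\la$, even where the orbit of $\la L-M$ degenerates (Theorem \ref{linear}). This gives the isotropy of all level sets (Proposition \ref{isotropic}).
\item We identify the flows with the action of a Picard group (Proposition \ref{groups}).
\item We show that a general joint trajectory of (\ref{toda}) is Zariski dense among the conjugates of $(L,M)$ in an open part of $\TP$. This gives the constants of motion (Proposition \ref{integrals}).
\item We construct $\QQ$ by a Whittaker reduction of the Gaudin algebra, and study it with three filtrations (Lemma \ref{filtr}). Two of them reduce Theorem \ref{B} to the classical results, and the third leads to Theorem \ref{C}.
\end{itemize}

Several ideas come from earlier work. The first step adapts the use of Borel reductions in the study of the global nilpotent cone \cite{Fa,Gi,BKV}, and is related to the residue formulas of Krichever and Phong \cite{KP}. Charbonnel and Moreau \cite{CM} proved that $\FF$ is a regular sequence on the whole of $\g\times\g$. The second and third steps use the factorization method \cite{RS} and the regular centralizers of \cite{DG,Ngo}. The reduction in the last step follows Kostant's construction of the quantum Toda lattice \cite{Ko2}. With the trivial character in place of the Whittaker character, a reduction of this kind gives the trigonometric Gaudin algebras of Ilin, Kamnitzer and Rybnikov \cite{IKR}. Theorem \ref{C} relies on the cyclicity theorem of Feigin, Frenkel and Rybnikov \cite{FFRy}. The algebra $\QQ_\nu$ in its proof is isomorphic to Hausel's quantum big algebra, whose freeness over the centre of $U(\g)$ is announced in \cite{Ha}.

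\section{Isospectral deformations on the square of a simple Lie algebra}

We identify $\g$ with $\g^*$ by the Killing form $\inn{\cdot}{\cdot}$. We put $\fb:=\g_{\ge0}$, $\fn:=\g_{>0}$, $\fb_-:=\g_{\le0}$ and $\fn_-:=\g_{<0}$. The subgroups of $G$ corresponding to $\fb$ and $\fn_-$ are $B$ and $N_-$. The components of $x$ in $\g_k$, $\g_{\le0}$, $\g_{>0}$ are written $x_{(k)}$, $x_{\le0}$, $x_{>0}$. Let $\g^\circ_{\ge-1}$ be the open subset of $\g_{\ge-1}$ where the coefficients of all the $f_i$ are non-zero.

We use \emph{Kostant's theorem} \cite[\S1]{Ko1} in the following form. The space $e+\fb_-$ consists of regular elements and meets each fibre of $(P_1,\dots,P_\ell)$ in exactly one $N_-$-orbit. Consequently $\g^\circ_{\ge-1}$ consists of regular elements and meets each fibre in exactly one $B$-orbit. This holds for reductive Lie algebras over any algebraically closed field of characteristic zero. Recall also that each fibre is a finite union of adjoint orbits, exactly one of which is regular.

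\subsection{The Kirillov--Kostant form along a pencil}

Let $K\supset\CC$ be an algebraically closed field with two $\CC$-linear derivations $\partial_1,\partial_2$. We call $x\in\g(K)$ \emph{isospectral} if $P_i(x)\in\CC$ for all $i$. Such an $x$ is a $K$-point of a complex adjoint orbit. Hence $\partial_kx=[\xi_k,x]$ for some $\xi_1,\xi_2\in\g(K)$, and
$$\omega(x):=\inn{x}{[\xi_1,\xi_2]}\in K$$
does not depend on their choice. It is the value of the Kirillov--Kostant form of the orbit on $(\partial_1x,\partial_2x)$. Clearly $\omega(cx)=c\,\omega(x)$ for $c\in\CC$.

\begin{theorem}\label{linear}
Let $L,M\in\g(K)$ be such that $F_{j,i}(L,M)\in\CC$ for all $i,j$. Then
$$\omega(\mu L-M)=\mu\,\omega(L)-\omega(M)\qquad\text{for every }\mu\in\CC.$$
\end{theorem}

For the proof we need a formula for $\omega$ which does not involve the inverse of $\ad x$.

\begin{lemma}\label{borel}
Let $x=\Ad_gy$ be isospectral, with $g\in G(K)$ and $y\in\fb(K)$. Put $\theta_k:=g^{-1}\partial_kg$. Then $y_{(0)}\in\h(\CC)$ and
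\begin{equation}\label{gauge}
\omega(x)=\inn{y}{[\theta_1,\theta_2]}+\inn{\theta_1}{\partial_2y}-\inn{\theta_2}{\partial_1y}.
\end{equation}
\end{lemma}

\begin{proof}
We have $P_i(y_{(0)})=P_i(x)\in\CC$, and $\h\to\h/W$ is finite, so $y_{(0)}$ is a complex point. Thus $y$ is a $K$-point of $O\cap(y_{(0)}+\fn)$ for a complex orbit $O$. This intersection is isotropic in $O$, and so are all its subvarieties \cite[Theorem 3.3.7 and Proposition 1.3.30]{CG}. Hence $\omega(y)=0$.

Write $\partial_ky=[\eta_k,y]$. Then $\partial_kx=\Ad_g[\theta_k+\eta_k,y]$, so $\omega(x)=\inn{y}{[\theta_1+\eta_1,\theta_2+\eta_2]}$. Expanding this and using the invariance of the Killing form, we obtain $\omega(y)$ plus the right hand side of (\ref{gauge}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
Put $A:=\la L-M$, where $\la$ is an indeterminate. Since $P_i(A)\in\CC[\la]$, there are a connected smooth projective \emph{complex} curve $C$, a finite map $\la:C\to\PP^1$ and an element $\tau\in\h(\CC(C))$ such that $P_i(\tau)=P_i(A)$ for all $i$. Let $C_K$ be obtained from $C$ by extension of scalars, and let $K'$ be its function field. The derivations $\partial_k$ act on the structure sheaf of $C_K$ through $K$. They kill $\la$, and they commute with evaluation at the points of $C(\CC)$.

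The non-zero eigenvalues of $\ad A$ are values of roots at $\tau$, so they lie in $K'$. The smallest algebraic subgroup of $G$ whose Lie algebra contains $A$ is therefore connected and trigonalizable over $K'$. By the fixed point theorem for split solvable groups \cite[\S15]{Bo}, it fixes a $K'$-point of $G/B$. This point extends to a morphism $C_K\to G/B$, because $G/B$ is projective. The projection $G\to G/B$ is Zariski locally trivial. So $C_K$ is covered by open sets $\Omega$ with morphisms $g:\Omega\to G$ such that $y:=\Ad_g^{-1}A\in\fb(K')$.

Let $w_g\in K'$ be the right hand side of (\ref{gauge}) for this pair $(g,y)$. It is regular on $\Omega$ away from the poles of $\la$. The function $w_g/\la$ is given by the same formula with $L-M/\la$ in place of $A$, so it is regular at the poles of $\la$ in $\Omega$. For $c\in C(\CC)\cap\Omega$, Lemma \ref{borel} gives
\begin{equation}\label{values}
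w_g(c)=\omega(\la(c)L-M)\ \text{ if }\la(c)\ne\infty,\qquad
(w_g/\la)(c)=\omega(L)\ \text{ if }\la(c)=\infty .
\end{equation}
The set $C(\CC)$ is Zariski dense in $C_K$, so all the $w_g$ are one and the same element $w\in K'$.

Let $\bar w$ be the trace of $w$ from $K'$ to $K(\la)$, divided by the degree of this extension. Then $\bar w$ has no finite pole and $\bar w/\la$ is regular at infinity. Hence $\bar w$ is a polynomial of degree at most one. All the points of $C_K$ above $\CC\cup\{\infty\}$ lie in $C(\CC)$. By (\ref{values}), the coefficient of $\la$ in $\bar w$ is therefore $\omega(L)$, and $\bar w(\mu)=\omega(\mu L-M)$ for every $\mu\in\CC$. In particular $\bar w(0)=-\omega(M)$.
\end{proof}

\subsection{The Kirillov--Kostant form of a Hessenberg element}

We identify $\fs^*$ with $\g_0\oplus\g_{-1}$. The coadjoint action of $b\in B$ is $Y\mapsto(\Ad_bY)_{\le0}$.

\begin{proposition}\label{hess}
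(1) Let $M\in\g_{\ge-1}(K)$ be isospectral. Then $Y:=M_{\le0}$ is a $K$-point of a complex coadjoint orbit in $\fs^*$, and $\omega(M)$ is the value of the Kirillov--Kostant form of this orbit on $(\partial_1Y,\partial_2Y)$.

(2) Let $L\in\g_{\le1}(K)$ be isospectral, with $L_{(1)}\in\g_1(\CC)$. Then $\omega(L)=0$.
\end{proposition}

\begin{proof}
(1) Let $\fl\oplus\mathfrak u\supset\fb$ be the standard parabolic subalgebra whose Levi factor $\fl$ contains exactly those $f_i$ that occur in $M$ with a non-zero coefficient. Then $M\in\fl\oplus\mathfrak u$. Let $\bar M$ be its component in $\fl$, and note that $\bar M_{\le0}=Y$.

Choose a $K$-point $g$ of the Levi subgroup such that $\Ad_g^{-1}\bar M\in\fb$. The element $\Ad_g^{-1}M$ differs from $\Ad_g^{-1}\bar M$ by an element of $\mathfrak u$. By Lemma \ref{borel} their common component in $\h$ is complex. Thus $\bar M$ is isospectral, and the invariant polynomials of $\fl$ take complex values at $\bar M$. Moreover $\theta_k\in\fl$ is orthogonal to $\mathfrak u$, so (\ref{gauge}) gives $\omega(M)=\omega(\bar M)$.

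By Kostant's theorem for $\fl$, we have $\bar M=\Ad_bM^0$ with $b\in B(K)$ and $M^0\in\g_{\ge-1}(\CC)$. So $Y$ lies in the coadjoint orbit of $M^0_{\le0}$. With $\xi_k:=(\partial_kb)b^{-1}\in\fb(K)$ we get
\begin{equation}\label{Yform}
\partial_kY=[\xi_k,Y]_{\le0},\qquad \omega(M)=\inn{\bar M}{[\xi_1,\xi_2]}=\inn{Y}{[\xi_1,\xi_2]}.
\end{equation}

(2) After exchanging positive and negative roots, we have to show that $\omega(M)=0$ in (1) when $Y_{(-1)}$ is complex. In that case (\ref{Yform}) gives $[(\xi_k)_{(0)},Y_{(-1)}]=0$. Hence
$$\omega(M)=\inn{Y_{(-1)}}{[(\xi_1)_{(0)},(\xi_2)_{(1)}]+[(\xi_1)_{(1)},(\xi_2)_{(0)}]}=0 .$$
This proves the proposition.
\end{proof}

\section{The algebraic integrability of the $2$-Toda lattice}

This section contains the proof of Theorem \ref{A}. Items (1) and (2) are Corollary \ref{flat}, item (3) is Corollary \ref{aci}, and item (4) is Proposition \ref{integrals}.

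\subsection{The symplectic leaves and the Hamiltonian vector fields}

The $\RR$-bracket comes from the splitting of $\g\times\g$ into the diagonal and $\fn_-\times\fb$. In the coordinates
$$X:=L-M\in\g,\qquad Y:=M_{\le0}\in\fs^*,$$
it is the Lie--Poisson bracket of $\fk=\g\oplus\fs$; see \cite[\S3.3]{BA}. That is, the functions of $X$ commute with those of $Y$, and for $x,x'\in\g$ and $y,y'\in\fb$,
$$\{\inn xX,\inn{x'}X\}=\inn{[x,x']}X,\qquad\{\inn yY,\inn{y'}Y\}=\inn{[y,y']}Y .$$
A symplectic leaf is the product of an adjoint orbit in $\g$ and a coadjoint orbit in $\fs^*$. It is a smooth irreducible variety of dimension at most $(\dim\g-\ell)+2\ell=2r$. The family $\FF$ is involutive \cite[\S3.3]{BA}.

For the quantization we also need a degenerate form of the lattice. For $\epsilon\in\{0,1\}$, put
\begin{equation}\label{LM}
L=\epsilon e+Y+X_{\le0},\qquad M=\epsilon e+Y-X_{>0},
\end{equation}
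and let $\bF^\epsilon=(F^\epsilon_{j,i})$ be the functions on $\fk^*$ given by (\ref{family}). Then $\bF^1=\bF$, and $F^0_{j,i}$ is the homogeneous component of degree $d_i$ of $F_{j,i}$. The other components have lower degree.

Put $A(\la):=\la L-M$ and $\xi_i(\la):=\nabla P_i(A(\la))$. For a Laurent polynomial $\zeta=\sum\zeta_k\la^k$ with coefficients in $\g$, put $\zeta^+:=(\zeta_0)_++\sum_{k>0}\zeta_k\la^k$ and $\zeta^-:=\zeta-\zeta^+$.

\begin{lemma}\label{lax}
The Hamiltonian vector fields of $\FF$ span the same complex vector space as the vector fields
\begin{equation}\label{laxfields}
\dot A=[(\la^{-k}\xi_i)^+,A],\qquad 1\le i\le\ell,\quad 0\le k<d_i .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mu\in\CC$ and $\xi:=\xi_i(\mu)$. The gradients of $P_i(A(\mu))$ with respect to $X$ and $Y$ are $\mu\xi_++\xi_-$ and the class of $(\mu-1)\xi_+$. Its Hamiltonian vector field is thus $\dot X=[\mu\xi_++\xi_-,X]$, $\dot Y=(\mu-1)[\xi_+,Y]_{\le0}$. Since $[\xi,\mu L-M]=0$, this is the vector field
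$$\dot L=(1-\mu)[\xi_-,L],\qquad\dot M=(\mu-1)[\xi_+,M].$$
Using $[\xi,A(\la)]=(\la-\mu)[\xi,L]$ and $[\xi_i(\la),A(\la)]=0$, we obtain
$$\dot A=(\mu-1)\Big[\xi_i(\mu)_++\la\frac{\xi_i(\la)-\xi_i(\mu)}{\la-\mu},A\Big]
=(\mu-1)\sum_{k=0}^{d_i-1}\mu^k[(\la^{-k}\xi_i)^+,A].$$
It remains to compare the coefficients of the powers of $\mu$.
\end{proof}

For $i=1$, the same formula shows that the flows (\ref{toda}) are generated by non-zero multiples of $F_{2,1}$ and $F_{0,1}$.

\subsection{Every level set is Lagrangian}

\begin{proposition}\label{isotropic}
Let $\epsilon\in\{0,1\}$, and let $Z$ be an irreducible subvariety of a fibre of $\bF^\epsilon$. Then a dense open subset of $Z$ lies in a single symplectic leaf and is isotropic in it.
\end{proposition}

\begin{proof}
Let $K$ be an algebraic closure of $\CC(Z)$. Any two rational vector fields on $Z$ extend to derivations $\partial_1,\partial_2$ of $K$. The generic point of $Z$ gives, through (\ref{LM}), a pair $L,M\in\g(K)$ to which Theorem \ref{linear} applies. The element $X=L-M$ is isospectral, so it is a $K$-point of a complex orbit. The same holds for $Y$, by Proposition \ref{hess}(1). This proves the first claim. By Proposition \ref{hess} and Theorem \ref{linear}, the value of the symplectic form of the leaf on $(\partial_1,\partial_2)$ is
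$$\omega(L-M)+\omega(M)=\omega(L)=0 ,$$
which proves the second claim.
\end{proof}

\begin{corollary}\label{flat}
Items (1) and (2) of Theorem \ref{A} hold. Moreover, the $F^0_{j,i}$ are algebraically independent, and $S(\fk)$ has a homogeneous basis over the algebra that they generate.
\end{corollary}

\begin{proof}
Since $\FF$ is involutive, $\bF_{|\Sigma}$ has rank at most $\frac12\dim\Sigma$. So every component of every fibre has dimension at least $\frac12\dim\Sigma$. By Proposition \ref{isotropic} these components are isotropic, hence of dimension exactly $\frac12\dim\Sigma$. The rank of $\bF_{|\Sigma}$ at a general point is then $\frac12\dim\Sigma$.

The same proposition shows that the zero fibre of $\bF^0$ has dimension at most $r=\dim\fk-(r+\ell)$. Thus the $r+\ell$ homogeneous polynomials $F^0_{j,i}$ form a regular sequence. They are therefore algebraically independent, and $S(\fk)$ is a free graded module over the algebra that they generate. They are the leading terms of the $F_{j,i}$. So the $F_{j,i}$ are algebraically independent, and by induction on the degree a homogeneous basis of this module is also a basis of $S(\fk)=\CC[\TP]$ over $\CC[\FF]$. Hence $\bF$ is faithfully flat.
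\end{proof}

\subsection{The flows are linear on commutative algebraic groups}

The \emph{$\FF$-orbit} of $x\in\TP$ is the set of points that can be reached from $x$ by the local complex flows of $\FF$.

\begin{proposition}\label{groups}
For every $a\in\CC^{r+\ell}$ there is a connected commutative algebraic group $\mathcal P_a$ of dimension $r$ with the following property. The $\FF$-orbit of any $x\in\bF^{-1}(a)$ is the image of an injective algebraic immersion, defined on a Zariski open subset of a quotient group $\mathcal P_a/\Gamma_x$. Under this immersion the Hamiltonian vector fields of $\FF$ correspond to invariant vector fields. For general $a$, the group $\mathcal P_a$ is an extension of an abelian variety by $(\CC^*)^{2\ell}$.
\end{proposition}

We regard $a$ as the family of sections $a_i=P_i(A(\la))$ of the line bundles $\mathcal O(d_i)$ on $\PP^1$. Consider the pairs $(E,\varphi)$, where $E$ is a $G$-bundle on $\PP^1$ and $\varphi$ is a section of $\ad E\otimes\mathcal O(1)$ with $P_i(\varphi)=a_i$. We use the following facts on regular centralizers; see \cite{DG} and \cite[\S\S2.1, 2.4, 4.3, 4.7, 4.13]{Ngo}.
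\begin{itemize}
\item There is a smooth commutative affine group scheme $J_a$ on $\PP^1$, with Lie algebra $\bigoplus_i\mathcal O(1-d_i)$. For each pair there is a canonical homomorphism $J_a\to\Aut(E,\varphi)$, whose differential on the $i$-th summand is given by $\nabla P_i(\varphi)$.
\item The $J_a$-torsors form a smooth algebraic Picard stack, which acts on the pairs by twisting. If $a$ is transversal to the discriminant, the neutral component of this stack is an abelian variety, up to a finite group of automorphisms.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{groups}]
\emph{The group.} The group $H^0(\PP^1,J_a)$ is finite, because its Lie algebra is zero. A section of finite order which is trivial at one point is trivial. Therefore the $J_a$-torsors trivialized at $0$ and $\infty$ have no automorphisms, and they form a commutative group scheme. Let $\mathcal P_a$ be its neutral component. Its Lie algebra is $H^1(\PP^1,\bigoplus_i\mathcal O(-1-d_i))$, which has dimension $r$. For the standard covering of $\PP^1$, a basis is given by the cocycles $\la^{-k}$ in the $i$-th summand of the Lie algebra of $J_a$, with $0\le k<d_i$.

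By Bertini's theorem, a general $a$ is transversal to the discriminant and avoids it at $0$ and $\infty$. The fibres of $J_a$ at these two points are then tori of dimension $\ell$. Forgetting the trivializations gives the last assertion of the proposition.

\emph{The action.} Let $\mathcal H_a$ be the stack of pairs $(E,\varphi)$ with two further data: a reduction of $E_\infty$ to $N_-$ in which $(\varphi/\la)(\infty)\in e+\fb_-$, and a reduction of $E_0$ to $B$ in which $\varphi(0)\in\g_{\ge-1}$. Twisting by an element of $\mathcal P_a$ does not change the fibres at $0$ and $\infty$, so $\mathcal P_a$ acts on $\mathcal H_a$. It is an open condition that $E$ be trivial and that the two reductions define opposite Borel subgroups. The group $G$ acts simply transitively on the corresponding open subset of $G/N_-\times G/B$. Hence this open substack is the scheme $\bF^{-1}(a)$.

For $x\in\bF^{-1}(a)$, let $\Omega_x\subset\mathcal P_a$ be the Zariski open set of those $p$ for which $p\cdot x\in\bF^{-1}(a)$. Let $\Gamma_x$ be the stabilizer of $x$. The map $p\mapsto p\cdot x$ induces a monomorphism $\Omega_x/\Gamma_x\to\bF^{-1}(a)$, hence an injective immersion.

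\emph{The vector fields.} The first order twist of a point $A$ by a basis cocycle is glued from two copies of $A$ by means of $1+\varepsilon\zeta$, where $\zeta=\la^{-k}\xi_i$ and $\varepsilon^2=0$. We have $1+\varepsilon\zeta=(1+\varepsilon\zeta^-)(1+\varepsilon\zeta^+)$. The first factor is regular away from $0$, and its value at $\infty$ is in $N_-$. The second is regular away from $\infty$, and its value at $0$ is in $B$. So the twisted object is the point $A+\varepsilon[\zeta^+,A]$. Thus the Lie algebra of $\mathcal P_a$ acts by the vector fields (\ref{laxfields}).

The sets $\Omega_x\cdot x$ form a partition of $\bF^{-1}(a)$. By Lemma \ref{lax}, an integral curve of $\FF$ which starts in one of them stays in it for small times, hence as long as it is defined. Since $\Omega_x$ is connected, $\Omega_x\cdot x$ is exactly the $\FF$-orbit of $x$.
\end{proof}

\begin{corollary}\label{aci}
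Item (3) of Theorem \ref{A} holds.
\end{corollary}

\begin{proof}
Let $a$ be general in $\bF(\Sigma)$. By generic smoothness and Corollary \ref{flat}, the map $\bF_{|\Sigma}$ has rank $\frac12\dim\Sigma$ at every point above $a$. So the fibre is smooth, and the Hamiltonian vector fields span its tangent spaces. Its components are therefore $\FF$-orbits. A bijective immersion onto a smooth variety is an isomorphism, so each component is isomorphic to some $\Omega_x/\Gamma_x$. For general $\Sigma$, the point $a$ is general in $\CC^{r+\ell}$ and the fibre has dimension $r$, so $\Gamma_x$ is finite.
\end{proof}

\subsection{The polynomial constants of motion}

\begin{proposition}\label{integrals}
Restriction to $\TP$ is an isomorphism from $\CC[\g\times\g]^G$ onto the Poisson commutant of $F_{2,1},F_{0,1}$ in $\CC[\TP]$. The Poisson commutant of $\FF$ is $\CC[\FF]$.
\end{proposition}

We use two lemmas. Put $\TP_\circ:=(e+\fb_-)\times\g^\circ_{\ge-1}$.

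\begin{lemma}\label{conj}
Every pair $(x,y)$ of regular elements of $\g$ is $G$-conjugate to a point of $\TP_\circ$.
\end{lemma}

\begin{proof}
By Kostant's theorem we may assume that $x\in e+\fb_-$ and $y=\Ad_gM$, with $M\in\g^\circ_{\ge-1}$. For $t$ in some open disc, the curve $\exp(tx)g$ lies in a single Bruhat cell $N_-wB$. Differentiating, we get $x\in\Ad_n(\fn_-+w\fb)$ for some $n\in N_-$. So $\fn_-+w\fb$ meets $e+\fb_-$. Being stable under $\ad\h$, it contains every $e_i$, which forces $w=1$. Thus $\exp(tx)g=n^{-1}b$ for some $t\in\CC$, $n\in N_-$ and $b\in B$. The element $n\exp(tx)=bg^{-1}$ sends $(x,y)$ to $(\Ad_nx,\Ad_bM)\in\TP_\circ$.
\end{proof}

As usual, \emph{very general} means outside a countable union of proper subvarieties.

\begin{lemma}\label{descent}
Let $Z$ be an irreducible variety, and let $\pi:Z\to\CC^m$ be a morphism whose image has a complement of codimension at least two. A regular function $f$ on $Z$ which is constant on very general fibres of $\pi$ is a polynomial in $\pi$.
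\end{lemma}

\begin{proof}
The closure of the image of $(\pi,f)$ projects birationally onto $\CC^m$. So $(q\circ\pi)f=p\circ\pi$ for coprime polynomials $p,q$. Then $p$ vanishes on the intersection of $\{q=0\}$ with the image of $\pi$, which is dense in $\{q=0\}$. Hence $q$ is constant.
\end{proof}

\begin{proof}[Proof of Proposition \ref{integrals}]
The invariants are conserved by (\ref{toda}), and restriction is injective on them by Lemma \ref{conj}. Conversely, let $f\in\CC[\TP]$ be conserved by both flows.

Fix $(L,M)\in\TP_\circ$ with $L$ and $M$ semisimple. Their centralizers $G_L$ and $G_M$ are tori. Let $\Omega\subset G_L\times G_M$ be the open set of those $(g_1,g_2)$ for which $g_1g_2=n^{-1}b$ with $n\in N_-$ and $b\in B$. On $\Omega$ we define
$$\gamma(g_1,g_2):=(L',M'):=(\Ad_nL,\Ad_bM)\in\TP_\circ .$$
The image of $\gamma$ contains every conjugate $\Ad_g(L,M)$ that lies in $\TP_\circ$. Indeed, Kostant's theorem gives $g=ng_1=bg_2^{-1}$ for suitable $n,b,g_1,g_2$.

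Along the curve $(\exp(tL)g_1,g_2)$ we have $\dot bb^{-1}-\dot nn^{-1}=L'$. So $\dot bb^{-1}=L'_+$ and $\dot nn^{-1}=-L'_-$, and $(L',M')$ follows the first flow of (\ref{toda}). In the same way, the curve $(g_1,g_2\exp(-sM))$ gives the second flow. The rational function $f\circ\gamma$ is therefore invariant under $\exp(\CC L)\times\exp(\CC M)$. This subgroup is Zariski dense in $G_L\times G_M$ when, for each of $L$ and $M$, the values of a system of simple roots are linearly independent over $\mathbf Q$. In that case $f\circ\gamma$ is constant.

So the function $(g,L,M)\mapsto f(L,M)$ is constant on very general fibres of the conjugation map $G\times\TP_\circ\to\g\times\g$. By Lemma \ref{conj}, the image of this map is the set of pairs of regular elements, whose complement has codimension three. By Lemma \ref{descent}, $f$ is the restriction of a polynomial on $\g\times\g$, and this polynomial is $G$-invariant.

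Suppose now that $f$ commutes with all of $\FF$, and regard it as an invariant on $\g\times\g$. At a general point of $\TP$ the Hamiltonian vector fields of $\FF$ span $\ker d\bF$, since both spaces have dimension $r$. Hence $f$ is algebraic over $\CC[\FF]$ on $\TP$, and therefore on $\g\times\g$. For general $M$, the polynomial $f(\cdot,M)$ is then algebraic over the algebra generated by the $F_{j,i}(\cdot,M)$. This is the Mishchenko--Fomenko algebra of the regular semisimple element $M$, which is a maximal Poisson commutative subalgebra of $\CC[\g]$ by Tarasov's theorem \cite{Ta}. A polynomial which is algebraic over it commutes with it, and so belongs to it.

Thus $f(L,M)$ depends only on $\bF(L,M)$ when $M$ is general and fixed. Two points of a general fibre of $\bF:\g\times\g\to\CC^{r+\ell}$ can be conjugated so as to have the same $M$. Hence $f$ is constant on general fibres. As $\bF$ is surjective, Lemma \ref{descent} gives $f\in\CC[\FF]$.
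\end{proof}

\section{The integrability of the quantum $2$-Toda lattice}

\subsection{Definition of the quantum $2$-Toda lattice}

Put $U:=U(\g)$, and let $\Delta:U\to U\otimes U$ be the coproduct. Let $\psi$ be the character of $U(\fn_-)$ given by $\psi(x)=\inn ex$ for $x\in\fn_-$. By the Poincar\'e--Birkhoff--Witt (PBW) theorem, multiplication identifies $U\otimes U$ with $(U\otimes U(\fb))\otimes\Delta U(\fn_-)$. We define a linear map
$$\Theta:U\otimes U\to U\otimes U(\fs)=U(\fk),\qquad\Theta(a\,\Delta(n)):=\psi(n)\,\bar a,$$
where $n\in U(\fn_-)$ and $\bar a$ is the image of $a\in U\otimes U(\fb)$. If $c$ is $G$-invariant, then
$$\Theta(a\Delta(n)c)=\Theta(ac\Delta(n))=\psi(n)\,\bar a\,\Theta(c).$$
So $\Theta$ is an algebra homomorphism on $(U\otimes U)^G$. Since $\Theta$ is left $U\otimes1$-linear, it induces for $V=V_\nu$ a map
$$\Theta_V:\End V\otimes U\to\End V\otimes U(\fs).$$

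Besides the PBW filtration we use two others. In the \emph{Kazhdan filtration} of $U\otimes U$ and $U(\fk)$, an element of $\g_k$, in either factor, has degree $k+1$. On each weight space for the height grading it is a shift of the PBW filtration. So every non-zero element has a symbol, and $\gr U(\fk)$ is the Poisson algebra $S(\fk)$. On $(U\otimes U)^G$ the two filtrations coincide. In the \emph{spin filtration} of $\End V\otimes U$ and $\End V\otimes U(\fs)$, the second factor has the Kazhdan filtration, and an endomorphism which raises the height of the weights by $k$ has degree $k$.

We regard $S(\g)\otimes S(\g)$ as the algebra of polynomials in $(X,M)\in\g\times\g$. We also identify $S(\fs)$ with the algebra of polynomials on the Toda phase space $\TT:=e+\g_0+\g_{-1}$.

\begin{lemma}\label{filtr}
The map $\Theta$ respects the PBW and Kazhdan filtrations. The map $\gr\Theta$ is the substitution $M=\epsilon e+Y-X_{>0}$, with $\epsilon=0$ for the first and $\epsilon=1$ for the second. The map $\Theta_V$ respects the spin filtration, and $\gr\Theta_V$ is the restriction of $\End V$-valued polynomials from $\g$ to $\TT$.
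\end{lemma}

\begin{proof}
Consider the products $a\,\Delta(x_1)\cdots\Delta(x_m)$, where $x_1\cdots x_m$ is a PBW monomial in root vectors of $\fn_-$, and $a$ runs over a monomial basis of weight vectors of $U\otimes U(\fb)$, or of $\End V\otimes U(\fb)$. In each of the three cases they form a basis adapted to the filtration.

In the first two cases the symbol of $\Delta(x)$ is $\inn x{X+M}$. In the PBW filtration, replacing $\Delta(x)$ by $\psi(x)$ lowers the degree, so $\gr\Theta$ imposes $(X+M)_{>0}=0$. In the Kazhdan filtration, $\psi(x)\ne0$ only for $x\in\g_{-1}$, which has degree zero, so $\gr\Theta$ imposes $(X+M)_{>0}=e$. In the spin filtration, $x\otimes1$ has lower degree than $1\otimes x$. The symbol of $\Delta(x)$ is then $\inn xM$, so $\gr\Theta_V$ imposes $M_{>0}=e$. In all cases $a\mapsto\bar a$ imposes $M\in\g_{\ge-1}$.
\end{proof}

We recall the construction of the Gaudin algebra. For $S\in U(t^{-1}\g[t^{-1}])$, let $S(p,q)\in U\otimes U$ be its image under $xt^{-m}\mapsto p^m\,x\otimes1+q^m\,1\otimes x$.

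\begin{theorem}[{\cite{FFRe}, see also \cite[\S2]{Ry}}]\label{FF}
There are $G$-invariant elements $S_1,\dots,S_\ell$ of $U(t^{-1}\g[t^{-1}])$ such that $S_i$ is homogeneous of degree $-d_i$ in $t$ and has PBW symbol $P_i\in S(\g t^{-1})$, and such that the elements $S_i(\frac1{\la-1},\frac1\la)$, for all $i$ and all $\la\ne0,1$, commute with each other.
\end{theorem}

Since $S_i(p,q)$ is homogeneous of degree $d_i$, we have
$$S_i(\la,\la-1)=(\la(\la-1))^{d_i}\,S_i\Big(\frac1{\la-1},\frac1\la\Big).$$
The coefficients of these polynomials in $\la$ are therefore commuting elements of $(U\otimes U)^G$.

\begin{definition}
The quantum $2$-Toda lattice is the family of elements $\widehat F_{j,i}\in U(\fk)$ given by
$$\widehat F_i(\la):=\Theta\big(S_i(\la,\la-1)\big)=\sum_{j=0}^{d_i}(-1)^{d_i-j}\la^j\widehat F_{j,i}.$$
\end{definition}

We let $\fs$ act on the functions on $\h$ by $h\mapsto\partial_h+\rho(h)$ and $\bar e_i\mapsto\exp\alpha_i$. Then $U(\fk)$ acts on the $V$-valued functions. Up to a factor and an additive constant, $\widehat F_{2,1}$ and $\widehat F_{0,1}$ are $\Theta(\Delta c)$ and $\Theta(1\otimes c)$, where $c$ is the Casimir element
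$$c=\frac12\sum_a(h_a-\rho(h_a))^2+\sum_{\alpha>0}e_\alpha f_\alpha,\qquad\inn{e_\alpha}{f_\alpha}=1 .$$
Applying the definition of $\Theta$, with $1\otimes f_\alpha=\Delta f_\alpha-f_\alpha\otimes1$, we find the operators (\ref{schr}).

\subsection{The algebra $\QQ$ is maximal and is complete in every quotient}

\begin{proof}[Proof of Theorem \ref{B}]
The $\widehat F_{j,i}$ commute because $\Theta$ is a homomorphism on invariants. The symbol of $S_i(\la,\la-1)$ is $P_i(\la X+(\la-1)M)=P_i(\la L-M)$, where $L=X+M$. By Lemma \ref{filtr}, the Kazhdan symbol of $\widehat F_{j,i}$ is $F_{j,i}$ and its PBW symbol is $F^0_{j,i}$. In particular the $\widehat F_{j,i}$ are algebraically independent.

(1) Lift to $U(\fk)$ the homogeneous basis of Corollary \ref{flat}. By induction on the PBW degree, the lifts form a basis of $U(\fk)$ over $\QQ$, on either side.

(2) Let $u\ne0$ commute with $\widehat F_{2,1}$ and $\widehat F_{0,1}$. Its Kazhdan symbol Poisson commutes with $F_{2,1}$ and $F_{0,1}$. Restriction to $\TP$ sends a homogeneous invariant to a polynomial which is homogeneous of the same degree for the Kazhdan grading. So, by Proposition \ref{integrals}, the symbol of $u$ is the restriction of a homogeneous element of $\CC[\g\times\g]^G$. In particular the Kazhdan degree of $u$ is non-negative.

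Lift this invariant to $u'\in(U\otimes U)^G$. By Lemma \ref{filtr}, $u-\Theta(u')$ has lower degree than $u$, and it still commutes with the two Hamiltonians. As the degrees remain non-negative, this process ends, and $u\in\Theta((U\otimes U)^G)$. Conversely, all of this algebra commutes with the Hamiltonians, because $\Delta c$ and $1\otimes c$ are central in $(U\otimes U)^G$. The map $\Theta$ is injective on invariants because $\gr\Theta$ is. If $u$ commutes with all of $\QQ$, its symbol lies in $\CC[\FF]$ by Proposition \ref{integrals}, and the same induction gives $u\in\QQ$.

(3) We use the PBW filtration. The zero set $Z\subset\fk^*$ of $\gr\mathcal J$ is a closed cone of dimension $\delta$ and a union of leaves. These leaves have dimension at most $\delta$, so Proposition \ref{isotropic} gives
\begin{equation}\label{half}
\dim\big(Z\cap(\bF^0)^{-1}(0)\big)\le\delta/2 .
\end{equation}
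The graded ideal of $\mathcal J+U(\fk)\ker\chi$ contains $\gr\mathcal J$ and all the $F^0_{j,i}$. This gives the bound on the Gelfand--Kirillov dimension.

A component of $Z$ of dimension $\delta$ contains $0$. By (\ref{half}), its image under $\bF^0$ has dimension at least $\delta/2$. So at least $\delta/2$ of the $F^0_{j,i}$ are algebraically independent on $Z$. The corresponding $\widehat F_{j,i}$ are algebraically independent modulo $\mathcal J$, since the part of highest weighted degree of a relation between them would be a relation on $Z$ between their symbols.
\end{proof}

\subsection{The joint spectrum}

Let $p_{-1}+\sum_i\CC p_i$ be the Kostant slice of the Langlands dual Lie algebra, with $p_i$ of height $d_i-1$. An oper on the formal disc with a regular singularity has a unique representative
$$\partial_u+p_{-1}+\sum_{i=1}^\ell v_i(u)p_i,\qquad v_i(u)=\sum_{k\ge0}v_{k,i}u^{k-d_i}.$$
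We grade $\mathcal V:=\CC[v_{k,i}]$ by $\deg v_{k,i}=k$. The conditions that the residue be the class of $-\nu-\rho$ and that the monodromy be trivial define a homogeneous ideal $I_\nu\subset\mathcal V$. The conditions on the residue fix the $v_{0,i}$. Our conventions are those of \cite[\S2]{FFRy} and \cite[\S2]{Ry}.

From now on we take the generators $P_i$ and $S_i$ which correspond to the coordinates $v_i$ under the Feigin--Frenkel isomorphism, as in \cite[\S2]{Ry}. A change of generators does not affect the algebras $\CC[\FF]$ and $\QQ$. To a character $\chi$ of $\QQ$ we attach the oper
\begin{equation}\label{oper}
\nabla_\chi:=\partial_\la+p_{-1}+\sum_{i=1}^\ell\frac{\chi(\widehat F_i(\la))}{(\la(\la-1))^{d_i}}\,p_i .
\end{equation}
We use the following two results.

\begin{theorem}\label{known}
(1) {\rm(\cite[Theorem 5.7]{FFT}, see also \cite[\S2]{Ry})} For all dominant weights $\nu,\nu'$, the homomorphism $\mathcal V\to\End(V_\nu\otimes V_{\nu'})$ given by $v_i(u)\mapsto S_i(\frac1u,\frac1{u+1})$ vanishes on $I_\nu$.

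(2) {\rm(\cite[Theorem 1 and Corollary 2]{FFRy})} Let $v_i(u)$ act on $V_\nu$ by the image of $S_i$ under $xt^{-m}\mapsto u^{-m}x+\delta_{m,1}\inn ex$. Then $V_\nu$ is a free module of rank one over
$$R_\nu:=\mathcal V/\big(I_\nu+(v_{k,i}\mid k\ge d_i)\big),$$
and $R_\nu$ is a Gorenstein algebra.
\end{theorem}

Write $S_i(1,q)=\sum_{k=0}^{d_i}q^kS_{k,i}$ and $Q_{k,i}:=\Theta(S_{k,i})$. Then
$$\widehat F_i(\la)=\sum_{k=0}^{d_i}\la^{d_i-k}(\la-1)^kQ_{k,i},$$
so the $Q_{k,i}$ are free generators of $\QQ$. Put $z_i:=Q_{d_i,i}=\widehat F_{0,i}$. Expanding (\ref{oper}) in the coordinate $u=\la-1$ defines a surjective homomorphism
$$\kappa:\mathcal V\to\QQ,\qquad v_i(u)\mapsto u^{-d_i}\sum_{k=0}^{d_i}\Big(\frac u{1+u}\Big)^kQ_{k,i}.$$
Put $\QQ_\nu:=\QQ/\kappa(I_\nu)$. The condition on $\nabla_\chi$ in Theorem \ref{C} says that $\chi$ factors through $\QQ_\nu$.

Let $V=V_\nu$, and let $\mathcal D:=V^*\otimes U(\fs)$ be the space of row vectors of operators. It is a left $U(\fs)$-module and a right $\End V\otimes U(\fs)$-module, hence a right $\QQ$-module. Let $\CC[\bar e]\subset U(\fs)$ be the polynomial algebra generated by $\bar e_1,\dots,\bar e_\ell$.

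\begin{proposition}\label{rank}
The action of $\QQ$ on $\mathcal D$ factors through $\QQ_\nu$, and $\mathcal D$ is free of rank $|W|$ over $\CC[\bar e]\otimes\QQ_\nu$. The algebra $\QQ_\nu$ is free of rank $\dim V$ over $\CC[z_1,\dots,z_\ell]$.
\end{proposition}

\begin{proof}
The finite-dimensional modules separate the elements of $U$. So, by Theorem \ref{known}(1), the image of $I_\nu$ in $\End V\otimes U$ is zero. Applying $\Theta_V$, we see that the action factors through $\QQ_\nu$.

\emph{A spanning family of $\QQ_\nu$.} Grade $\QQ$ by $\deg Q_{k,i}=k$. Let $\kappa_0:\mathcal V\to\QQ$ be the graded homomorphism which sends $v_{k,i}$ to $Q_{k,i}$ for $k\le d_i$, and to $0$ for $k>d_i$. For homogeneous $f\in\mathcal V$, the element $\kappa(f)-\kappa_0(f)$ has lower degree than $f$. We have
$$\QQ/\big(\kappa_0(I_\nu)+(z_1,\dots,z_\ell)\big)=R_\nu .$$
Choose monomials $q_1,\dots,q_n$ in the $Q_{k,i}$, $k<d_i$, which form a basis of $R_\nu$; here $n=\dim V$. By the graded Nakayama lemma, the products $q_az^\gamma$, with $\gamma\in\mathbf N^\ell$, span $\QQ/\kappa_0(I_\nu)$. By induction on the degree, they span $\QQ_\nu$.

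\emph{The symbols.} The element $S_{k,i}$ is invariant and has PBW degree at most $k$ in the second factor. So its degree in the spin filtration is at most $k$. Its component of degree $k$ comes from the terms in which only generators $xt^{-1}$ are sent to the second factor. By Lemma \ref{filtr}, the component of degree $k$ of $Q_{k,i}$ is therefore the polynomial $\sigma_{k,i}:\TT\to\End V$ such that $\sum_kq^k\sigma_{k,i}(T)$ is the image of $S_i$ under
$$xt^{-m}\mapsto x+q\,\delta_{m,1}\inn Tx .$$
In particular $\sigma_{d_i,i}(T)=P_i(T)$. Also, by the homogeneity of $S_i$, the endomorphism $\sigma_{k,i}(e)$ is the action of $v_{k,i}$ in Theorem \ref{known}(2). Let $\sigma(q_a)$ be the monomial in the $\sigma_{k,i}$ corresponding to $q_a$.

\emph{A basis of $\mathcal D$.} Give $\mathcal D$ the filtration defined by the height grading of $V^*$ and the Kazhdan filtration of $U(\fs)$. It is bounded below and compatible with the spin filtration, and $\gr\mathcal D=V^*\otimes\CC[\TT]$. The algebra $\CC[\TT]$ is positively graded, and its augmentation ideal is the ideal of the point $e$.

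Since $R_\nu$ is Gorenstein, $V^*$ is also free of rank one over $R_\nu$. Since $R_\nu$ is graded, with $\CC$ in degree zero, $V^*$ has a homogeneous generator $\phi$. The vectors $\phi\,\sigma(q_a)(e)$ form a basis of $V^*$. By the graded Nakayama lemma, the $\phi\,\sigma(q_a)$ form a basis of $\gr\mathcal D$ over $\CC[\TT]$.

Let $(u_w)_{w\in W}$ be a homogeneous basis of $S(\h)$ over $S(\h)^W$. For $h\in\h$ we have $P_i(e+h)=P_i(h)$. Hence the $\bar e_i$ and the $P_i$ form a homogeneous system of parameters of $\CC[\TT]$, and $(u_w)$ is a basis of $\CC[\TT]$ over the algebra that they generate. It follows that the symbols of the elements
\begin{equation}\label{basis}
\bar e^{\,\beta}\cdot(\phi\otimes u_w)\cdot q_az^\gamma,\qquad\beta,\gamma\in\mathbf N^\ell,\quad w\in W,\quad1\le a\le n,
\end{equation}
form a basis of $\gr\mathcal D$ over $\CC$. So (\ref{basis}) is a basis of $\mathcal D$.

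The map $(\CC[\bar e]\otimes\QQ_\nu)^{|W|}\to\mathcal D$ defined by the elements $\phi\otimes u_w$ thus sends a spanning family to a basis. Hence it is an isomorphism, and the $q_az^\gamma$ form a basis of $\QQ_\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $\mathcal E$ be the $U(\fs)$-module of entire functions on $\h$. A holomorphic map $\Psi:\h\to V$ is the same thing as a $U(\fs)$-linear map $\mathcal D\to\mathcal E$, namely $\phi'\otimes u\mapsto u(\phi'\circ\Psi)$. It is a joint eigenfunction with character $\chi$ if and only if this map factors through $\mathcal D_\chi:=\mathcal D/\mathcal D\ker\chi$.

By Proposition \ref{rank}, $\mathcal D_\chi=0$ if $\chi$ does not factor through $\QQ_\nu$. If it does, $\mathcal D_\chi$ is free of rank $|W|$ over $\CC[\bar e]$. Then $\mathcal E\otimes_{\CC[\bar e]}\mathcal D_\chi$ is the space of sections of a trivial vector bundle of rank $|W|$ on $\h$. It carries the flat connection
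$$\nabla_h(f\otimes m)=\partial_hf\otimes m+f\otimes(h-\rho(h))m .$$
The $U(\fs)$-linear maps $\mathcal D_\chi\to\mathcal E$ are the horizontal sections of the dual bundle. Since $\h$ is simply connected, they form a space of dimension $|W|$.
\end{proof}

The values $\chi(z_i)$ encode the residue of $\nabla_\chi$ at $0$. Proposition \ref{rank} therefore also shows that, for every prescribed residue at $0$, the joint spectrum has exactly $\dim V_\nu$ points, counted with multiplicity.

\subsection{The Toda lattice as a special case}

The Toda lattice is the restriction of the $2$-Toda lattice to the Poisson submanifold $L=M$ \cite[\S3.5]{BA}. This is the union of the singular leaves on which $X=0$, so it is one of the cases covered by Theorem \ref{A}. Its quantum counterpart is the trivial module $V_0$. Both operators (\ref{schr}) then reduce to the Toda Hamiltonian $\frac12\sum_a\partial_{h_a}^2+\sum_i\exp\alpha_i$, and $\QQ_0=\CC[z_1,\dots,z_\ell]$ is Kostant's algebra of quantum Toda integrals \cite{Ko2}. In this case Theorem \ref{C} reduces to the classical fact that each joint eigenspace of these integrals has dimension $|W|$.

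\end{document}
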